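\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs,color,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}

\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathscr D}
\newcommand{\DD}{\mathbb D}
\newcommand{\Cau}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\QED}{\hfill$\blacksquare$\par\vskip 8pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremdefinition}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
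\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Disjoint deformations, the Fay connection\\[3pt] and the Goldman symplectic structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Off the non-abelian theta divisor, the Cauchy kernel of a vector bundle on a compact Riemann surface determines a holomorphic connection. Bertola, Norton and Ruzza proved that, with this connection as origin, the monodromy map pulls the Goldman form back to $-2\pi\ii$ times the canonical symplectic form of the cotangent bundle of the moduli space. We give a short proof of their theorem. Each of two deformations of the bundle is localized in a disk of its own. The Goldman pairing of the resulting variations of the connection is then the difference of two copies of one integral with smooth integrand. The argument needs no singular integrals, no determinant line bundle and no stability assumption.
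\end{abstract}

\section{Introduction and results}

Let $\CC$ be a compact Riemann surface of genus $g\geq2$. Two holomorphic connections on the same vector bundle over $\CC$ differ by a Higgs field, that is, by a cotangent vector to the moduli space of bundles. A reference connection, chosen on each bundle, therefore turns monodromy into a map from the cotangent bundle to the character variety. The source carries the Liouville form $\lambda$ and the target carries Goldman's symplectic form $\varpi_G$ \cite{G84,G86}. Whether the two structures correspond depends on the reference connection. The analogous question for projective connections is studied in \cite{Kawai,Loustau,BKN}.

For vector bundles, Krichever \cite{Kr} wrote a symplectic form on the space of connections in Tyurin's parameters and expressed it through the monodromy data. Bertola, Norton and Ruzza \cite{BNR} supplied an explicit reference connection, the {\it Fay connection} $\nabla_\D$. Their main result \cite[Theorem~7.6]{BNR} is the identity
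\begin{equation}\label{intro}
-2\pi\ii\,\mathcal I^*\delta\lambda=\mathcal M^*\varpi_G ,
\end{equation}
where $\mathcal I$ sends a connection $\nabla$ to the Higgs field $\nabla_\D-\nabla$ and $\mathcal M$ sends it to its monodromy. Their proof moves $\lambda$ onto a canonical dissection of $\CC$ and evaluates the singular double integrals that appear in its differential. The result is then recognized as $\varpi_G$ by means of \cite{AM,BK}.

The heart of \eqref{intro} is that the Fay connections form a Lagrangian family. For the closely related Szeg\H{o} kernel, studied in higher rank by Fay \cite{Fay}, this property was obtained earlier by Ben-Zvi and Biswas \cite{BZB}. They identify the connection with the logarithmic derivative of the non-abelian theta function. This uses the behaviour of the kernel at the theta divisor and the known symplectic identification of flat connections with connections on the theta line bundle. Biswas and Hurtubise \cite{BH} reach a corresponding statement through the Narasimhan--Seshadri theorem and Quillen's curvature formula. Takhtajan \cite{Tak} proves the analogue of \eqref{intro} for different, locally defined, reference connections.

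\paragraph{Outline of results.}
We prove \eqref{intro} for every holomorphic family of connections over the complement of the theta divisor (Theorem~\ref{main}). Section~\ref{secCauchy} recalls the definition of $\nabla_\D$, and Section~\ref{secGauge} writes $\lambda$ and $\varpi_G$ as integrals over $\CC$. The proof, in Section~\ref{secEquiv}, has two steps.
\begin{enumerate}
\item The two sides of \eqref{intro} differ by $\int_\CC\tr(b_1\wedge b_2)$, where $b_1,b_2$ are the variations of $\nabla_\D$ in two directions.
\item This integral depends only on the de Rham classes of $b_1$ and $b_2$, so we may compute them {\it in two different gauges}. We choose gauges in which their $(0,1)$-parts are supported in disjoint disks. The Cauchy kernel is regular on the product of the disks, and the integral vanishes by cyclicity of the trace.
\end{enumerate}

The first step is the usual reduction to a Lagrangian section (compare \cite{BZB,Loustau,Tak}), done in the formalism of Atiyah and Bott \cite{AB}. The second uses the familiar formula for the derivative of an inverse operator. A residue version of it is \cite[Lemma~A.2]{BNR}, and we prove the version we need. Pairing a symmetric kernel with two deformations of disjoint support is also the mechanism of McMullen's quasi-Fuchsian reciprocity \cite[Theorem~6.1]{McM}, where the supports lie on two different surfaces. Our contribution is to separate the supports on a single curve by using two gauges, which removes the singular integrals and the global geometry of the moduli space from the proof.

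\paragraph{Example: line bundles.}
For rank one the mechanism is classical. Multiply the transition function around a point $p$ by $\exp(s/z)$, where $z$ is a coordinate centered at $p$. To first order in $s$, the connection changes by a differential of the second kind, namely, up to sign, the product of Cauchy kernels $\Cau(q,p)\Cau(p,q)$ viewed as a differential in $q$. This product is symmetric in $p$ and $q$. By Riemann's bilinear relations, two such differentials have zero intersection pairing. In higher rank the corresponding fact is that
$\tr\big(\Cau(q,p)\,X\,\Cau(p,q)\,Y\big)$ is unchanged when $(p,X)$ and $(q,Y)$ are exchanged.

\paragraph{Common notations}
\begin{itemize}
\item $\K$: the canonical bundle of $\CC$; $\infty\in\CC$: a fixed point.
\item $\mathcal V_0$: the bundles $\E$ of rank $n$ and degree $ng$ with $h^1(\E)=0$ whose fiber at $\infty$ is spanned by global sections.
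\item $\D$: a fixed non-special positive divisor of degree $g$, not containing $\infty$.
\item $\mathscr A^\D$: the pairs $(\E,\nabla)$ with $\E\in\mathcal V_0$ and $\nabla$ a holomorphic connection on $\E^*\otimes\mathcal O(\D)$.
\item $\dd$, $\delta$: the exterior derivatives along $\CC$ and along the parameters of a family, respectively.
\end{itemize}

Besides Riemann--Roch, Serre duality and the definition of $\varpi_G$, we use two textbook theorems.
\begin{itemize}
\item[-] (Grauert \cite[Ch.~10]{GR2}.) If $h^0$ is constant in a holomorphic family of vector bundles on $\CC$, then the spaces $H^0$ form a holomorphic vector bundle over the parameter manifold.
\item[-] (Cartan \cite{GR1}.) A holomorphic section of a vector bundle on a Stein manifold, given along a closed submanifold, extends to the whole manifold.
\end{itemize}

\section{Non-abelian Cauchy kernel and the Fay connection}\label{secCauchy}

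The objects in this section are known \cite{BNR,BZB,BR}. We include their construction to make the paper self-contained.

Let $\E\in\mathcal V_0$. By Riemann--Roch $h^0(\E)=n$, so evaluation of sections at $\infty$ is bijective. Hence $\E(-\infty)$, whose Euler characteristic is zero, has no cohomology. By Serre duality,
\begin{equation}\label{acyclic}
H^0(\W)=H^1(\W)=0,\qquad \W:=\E^*\otimes\K(\infty).
\end{equation}

\begin{theoremdefinition}[Cauchy kernel]\label{defC}
There is a unique meromorphic kernel $\Cau(q,p):\E^*_p\to\E^*_q\otimes\K_q$ on $\CC\times\CC$ which has at most simple poles along $q=p$ and $q=\infty$, has no other poles, vanishes along $p=\infty$, and satisfies $\res_{q=p}\Cau(q,p)=\1$. It depends holomorphically on $\E$ in holomorphic families.
\end{theoremdefinition}

\noindent{\bf Proof.}
By \eqref{acyclic}, for every $p\in\CC$ the residue map $H^0(\W(p))\to\E^*(\infty)|_p$ is an isomorphism. The conditions say that $\Cau(\cdot,p)$ is its inverse; the twist by $\infty$ in the target accounts for the zero at $p=\infty$. By Grauert's theorem this inverse is holomorphic in $p$ and in the parameters of $\E$.
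\QED

Written in the trivialization given by $n$ global sections of $\E$, this is the kernel of \cite[Theorem-Definition~4.2]{BNR}. The conditions imposed there at the Tyurin points say that its columns are regular as sections of $\E^*\otimes\K$.

Let $h_\D$ be a half-differential with unitary multipliers and divisor $\D-\infty$. It exists because every line bundle of degree zero has a flat unitary structure.

\begin{definition}[Fay connection]
In a local coordinate and a local holomorphic frame of $\E^*$, set
\begin{equation}\label{defF}
\nabla_\D:=\dd-\F+\1\,\dd\ln h_\D,\qquad
\F(w):=\lim_{z\to w}\Big(\Cau(w,z)-\frac{\1\,\dd w}{w-z}\Big).
\end{equation}
\end{definition}

This is a holomorphic connection on $\E^*\otimes\mathcal O(\D)$. Indeed, a change of frame $G$ replaces $\Cau(w,z)$ by $G(w)^{-1}\Cau(w,z)G(z)$, and hence $\F$ by $G^{-1}\F G-G^{-1}\dd G$. A change of coordinate $w\mapsto\zeta$ adds the same term $\frac12\dd\ln(\dd w/\dd\zeta)$ to $\F$ and to $\dd\ln h_\D$. In a coordinate centered at $\infty$ we have $\Cau(w,z)=\big(\frac1{w-z}-\frac1w\big)R(w,z)\,\dd w$ with $R$ holomorphic and $R(w,w)=\1$, so the poles of $\F$ and $\dd\ln h_\D$ at $\infty$ cancel. The remaining poles, those of $\dd\ln h_\D$ at $\D$, disappear in a holomorphic frame of $\mathcal O(\D)$.

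\section{Families of connections and gauges}\label{secGauge}

A {\it family} in $\mathscr A^\D$ is a holomorphic family of pairs $(\E_s,\nabla_s)\in\mathscr A^\D$, with $s$ in a polydisk $S$. An identity between differential forms on $\mathscr A^\D$ means an identity on the base of every family. This is the ordinary meaning where the moduli space is smooth, and it also makes sense for non-stable bundles and reducible monodromy. We write $\pa_j=\pa/\pa s_j$ and work at an arbitrary point of $S$, which we take as the origin.

A holomorphic connection is regarded as a flat $C^\infty$ connection with $(0,1)$-part $\bar\pa$. A {\it gauge} is a smooth family of $C^\infty$ isomorphisms $u_s:\E_0^*\to\E_s^*$, defined for small $s$ and holomorphic in $s$, with $u_0=\1$. It acts on $\E_0^*\otimes\mathcal O(\D)$ as well, and we write
\begin{equation}\label{defA}
u_s^{-1}\nabla_s\,u_s=\nabla_0+A(s),\qquad a_j:=\pa_jA\big|_{s=0}.
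\end{equation}
These are smooth one-forms on $\CC$ with values in $\End\E_0^*$. We say that a gauge is {\it localized} in an open disk $U\subset\CC$ if $u_s$ is holomorphic outside a fixed compact subset of $U$. In that case $a_j^{0,1}$ has compact support in $U$.

\begin{lemma}\label{lemGauge}
{\bf [1]} The form $a_j$ is $\nabla_0$-closed, and a change of gauge alters it by a $\nabla_0$-exact form.

\noindent{\bf [2]} For every disk $U$ there is a gauge localized in $U$.
\end{lemma}

\noindent{\bf Proof.}
{\bf [1]} Differentiating the flatness equation $\nabla_0A+A\wedge A=0$ at $s=0$ gives $\nabla_0a_j=0$. Replacing $u_s$ by $u_sk_s$, with $k_0=\1$, adds $\nabla_0(\pa_jk|_{s=0})$ to $a_j$.

\noindent{\bf [2]} Pick $x\in U$. The manifolds $(\CC\setminus\{x\})\times S$ and $U\times S$ are Stein. By Cartan's theorem the identity of $\E_0^*$ extends from $s=0$ to holomorphic maps $u'_s,u''_s:\E_0^*\to\E_s^*$ over the first and the second of them. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $x$ and put
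\begin{equation}\label{glue}
u_s=(1-\chi)\,u'_s+\chi\,u''_s .
\end{equation}
Since $u_0=\1$ and $\CC$ is compact, $u_s$ is invertible for small $s$.
\QED

\paragraph{The Goldman form.}
The tangent space to the character variety at the monodromy of $\nabla_0$ is the first cohomology of the flat bundle of endomorphisms, and the derivative of the monodromy along $\pa_j$ is the de Rham class of $a_j$. Goldman's form is by definition the cup product followed by the trace \cite[\S1]{G84}, \cite{AB}:
\begin{equation}\label{Goldman}
\mathcal M^*\varpi_G(\pa_1,\pa_2)=\int_\CC\tr(a_1\wedge a_2).
\end{equation}

\begin{remark}[Normalization]\rm
In \cite{BNR} the form $\varpi_G$ is specified by its Poisson bracket, computed in \cite{G86}. Here is the standard check that the sign and constant in \eqref{Goldman} agree with that convention. For an immersed loop $\gamma$, let $M_\gamma(p)$ be the inverse of the parallel transport around $\gamma$ starting at $p$. By variation of constants, the derivative of $\tr M_\gamma$ in the direction $a$ is $\oint_\gamma\tr(M_\gamma a)$. Extend $M_\gamma$ flatly to a thin collar of $\gamma$. Let $\eta_\gamma$ be a closed one-form supported in the collar with $\int\eta_\gamma\wedge\theta=\oint_\gamma\theta$ for closed $\theta$. Then $X_\gamma=M_\gamma\eta_\gamma$, summed over the sheets of the collar, satisfies $\varpi_G(X_\gamma,\cdot)=\delta\tr M_\gamma$. For transversal loops, with intersection indices $\nu(p)$, this gives
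\[
\{\tr M_\gamma,\tr M_{\tilde\gamma}\}=\int_\CC\tr(X_\gamma\wedge X_{\tilde\gamma})=\sum_{p\in\gamma\cap\tilde\gamma}\nu(p)\tr\big(M_\gamma(p)M_{\tilde\gamma}(p)\big),
\]
which is the bracket used in \cite{BNR}.\hfill$\triangle$
\end{remark}

\paragraph{The Liouville form.}
Trivialize $\E_s^*$ holomorphically, in $s$ as well, near a closed disk $\overline\DD$ and near $\CC\setminus\DD$. Let $G_s$ be the transition matrix, so that $\psi_{\rm out}=G_s\psi_{\rm in}$. Writing the Higgs field $\Phi=\nabla_\D-\nabla$ in the outer trivialization, the Liouville form is
\begin{equation}\label{Liouville}
\mathcal I^*\lambda=\frac1{2\pi\ii}\oint_{\pa\DD}\tr\big(\Phi\,\delta G\,G^{-1}\big).
\end{equation}
In Tyurin's parametrization the outer trivialization comes from $n$ global sections of $\E_s$, and $\DD$ contains the Tyurin divisor. Then \eqref{Liouville} is the sum of residues used in \cite{BNR}, whatever the multiplicities of the Tyurin points.

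\begin{lemma}\label{lemLiouville}
In any gauge, write $\Phi(s)$ for $u_s^{-1}\Phi_su_s$. Then for all small $s$
\begin{equation}\label{Serre}
2\pi\ii\;\mathcal I^*\lambda(\pa_j)=\int_\CC\tr\big(\Phi(s)\wedge\pa_jA(s)\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
It suffices to treat $s=0$, because $u_su_{t}^{-1}$ is a gauge centered at any given $t$. The holomorphic form $\Phi(0)$ is $\nabla_0$-closed, so by Lemma~\ref{lemGauge}\,[1] and Stokes' theorem we may use any gauge. Use \eqref{glue}, with $u'_s$ and $u''_s$ the identity matrices in the outer and inner trivializations, and with $\chi\in C_c^\infty(\DD)$ equal to $1$ except in a thin collar of $\pa\DD$. In the outer trivialization $u''_s=G_sG_0^{-1}$, so $a_j^{0,1}=\bar\pa\chi\;\pa_jG\,G^{-1}$. The form $\eta=\tr(\Phi\,\pa_jG\,G^{-1})$ is holomorphic in the collar, and
\[
\int_\CC\tr(\Phi\wedge a_j)=\int_{\rm collar}\eta\wedge\dd\chi=\int_{\rm collar}\dd\big((1-\chi)\eta\big)=\oint_{\pa\DD}\eta .
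\]
\QED

\section{Equivalence of the two symplectic structures}\label{secEquiv}

The Fay connections of the bundles $\E_s$ form a family too. Let $B(s)$ and $b_j$ be the forms that \eqref{defA} associates with it. We first compute $b_j$ away from the disk in which the gauge is localized.

\begin{lemma}[Variational formula]\label{lemVar}
Let the gauge be localized in a disk $U$ with $\infty\notin\overline U$, and put $\mu_j=b_j^{0,1}$. Then, with $\Cau$ the kernel of $\E_0$,
\begin{equation}\label{var}
b_j(q)=\frac1{2\pi\ii}\int_{r\in U}\Cau(q,r)\,\mu_j(r)\wedge\Cau(r,q),\qquad q\notin\overline U\cup\{\infty\}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $\Cau_s$ be the kernel of $\E_s$, transported to $\E_0^*$ by $u_s$, and set $\phi(r)=\pa_j\Cau_s(r,q)|_{s=0}$. Near $q$ the gauge is holomorphic, so a holomorphic frame of $\E_0^*$ can be used in \eqref{defF} for all $s$. Neither $\dd w/(w-z)$ nor $h_\D$ depends on $s$. Hence $\phi$ is holomorphic at $r=q$, and
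\[
b_j(q)=-\phi(q).
\]
Thus $\phi$ is a smooth $(1,0)$-form on $\CC$, except for at most a simple pole at $\infty$. Differentiating $(\bar\pa+B^{0,1})\,\Cau_s(\cdot,q)=0$ at $s=0$ gives $\bar\pa\phi=-\mu_j\wedge\Cau(\cdot,q)$.

Now consider $\Cau(q,r)\phi(r)$. It is a $(1,0)$-form in $r$ with values in the fixed vector space $\End(\E^*_{0,q})\otimes\K_q$. It is regular at $r=\infty$, where $\Cau(q,r)$ vanishes. Its only singularity is a simple pole at $r=q$, with residue $-\phi(q)$. Stokes' theorem gives
\[
2\pi\ii\,\phi(q)=\int_{r\in\CC}\Cau(q,r)\,\bar\pa\phi(r)=-\int_{r\in U}\Cau(q,r)\,\mu_j(r)\wedge\Cau(r,q).
\]
\QED

\begin{proposition}\label{propIso}
In any gauge, $\displaystyle\int_\CC\tr(b_1\wedge b_2)=0$.
\end{proposition}

\noindent{\bf Proof.}
Choose two disks $U_1,U_2$ whose closures are disjoint and do not contain $\infty$. By Lemma~\ref{lemGauge}\,[1], applied to the Fay connections, the integral is a pairing of two de Rham classes. By Lemma~\ref{lemGauge}\,[2] we may therefore compute $b_1$ in a gauge localized in $U_1$, and $b_2$ in another gauge localized in $U_2$. Splitting the forms into types,
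\begin{equation}\label{split}
\int_\CC\tr(b_1\wedge b_2)=\int_{U_2}\tr(b_1\wedge\mu_2)-\int_{U_1}\tr(b_2\wedge\mu_1).
\end{equation}
Take coordinates $z$ on $U_1$ and $w$ on $U_2$, with area elements $\dd^2z$ and $\dd^2w$, and write
\[
\mu_1=m_1\,\dd\bar z,\qquad \mu_2=m_2\,\dd\bar w,\qquad \Cau(w,z)=c_{21}\,\dd w,\qquad \Cau(z,w)=c_{12}\,\dd z .
\]
By \eqref{var}, the right side of \eqref{split} equals
\[
\frac2{\pi\ii}\iint_{U_1\times U_2}\Big(\tr\big(c_{21}\,m_1\,c_{12}\,m_2\big)-\tr\big(c_{12}\,m_2\,c_{21}\,m_1\big)\Big)\,\dd^2z\,\dd^2w .
\]
Fubini's theorem applies because both integrands are smooth and compactly supported. The two traces are equal.
\QED

\begin{shaded}
\begin{theorem}\label{main}
Let $\mathcal I(\E,\nabla)=(\E,\nabla_\D-\nabla)$ and let $\mathcal M$ be the monodromy map. On every family in $\mathscr A^\D$,
\[
-2\pi\ii\,\mathcal I^*\delta\lambda=\mathcal M^*\varpi_G .
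\]
\end{theorem}
\end{shaded}

\noindent{\bf Proof.}
Fix a gauge and evaluate at $s=0$. Since $\nabla_\D=\nabla+\Phi$, we have $b_j=a_j+\pa_j\Phi$. The forms $\pa_j\Phi$ are of type $(1,0)$, so $\pa_1\Phi\wedge\pa_2\Phi=0$. Proposition~\ref{propIso} then gives
\[
0=\int_\CC\tr(b_1\wedge b_2)=\int_\CC\tr(a_1\wedge a_2)+\int_\CC\tr\big(\pa_1\Phi\wedge a_2-\pa_2\Phi\wedge a_1\big).
\]
By \eqref{Goldman} the first term on the right is $\mathcal M^*\varpi_G(\pa_1,\pa_2)$. By \eqref{Serre} the second is
\[
2\pi\ii\,\Big(\pa_1\big(\mathcal I^*\lambda(\pa_2)\big)-\pa_2\big(\mathcal I^*\lambda(\pa_1)\big)\Big)=2\pi\ii\;\mathcal I^*\delta\lambda(\pa_1,\pa_2),
\]
because the terms containing $\pa_1\pa_2A$ cancel. The base point and the two coordinate directions were arbitrary.
\QED

\section{Comments and open problems}
\begin{itemize}
\item[-] The hypothesis $\E\in\mathcal V_0$ enters only through the vanishing \eqref{acyclic}. The divisor $\D$ enters only through a scalar term independent of the moduli, so it need not be non-special.
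\item[-] The paper \cite{BNR} also computes the residue of $\mathcal I^*\lambda$ along the theta divisor (Theorem~8.1 there). That is a separate result, which we neither use nor reprove.
\item[-] The disks in Proposition~\ref{propIso} can be placed away from any finite subset of $\CC$. It is natural to ask whether the same method handles the meromorphic connections of \cite{Kr}, where the symplectic form also has contributions from the poles.
\end{itemize}

\end{document}
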